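# A short proof of the classification of linear preservers of rank k projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plevnik classified the linear maps on self-adjoint finite rank operators that send rank $k$ projections to projections of a fixed rank $m\le k$. We give a short, self-contained proof, based on a second-order expansion and a dimension count. We also show that the statement in Plevnik's preprint needs an extra hypothesis when $\dim H<2k$. This hypothesis holds automatically for self-maps preserving rank $k$ projections. Our argument further classifies the maps for all $2\le k\le \dim H-2$ and $m\le \dim H-2$. In infinite dimensions it therefore covers every $k\ge2$ and every $m$.

## 1. Introduction

Let $H$ and $K$ be complex Hilbert spaces, let $n=\dim H\in\mathbb N\cup\{\infty\}$, and let $k,m$ be integers with $1\le k<n$ and $m\ge0$. Write $\mathcal F(H)$ for the real vector space of self-adjoint finite rank operators on $H$, and $\mathcal P_k(H)$ for the set of orthogonal projections of rank $k$. A **$(k,m)$-map** is a real-linear map $\phi:\mathcal F(H)\to\mathcal F(K)$ such that
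$$\phi(\mathcal P_k(H))\subseteq \mathcal P_m(K).$$
No continuity, positivity or injectivity is assumed.

### Previous results

These maps arise in the extensions of Wigner's theorem to Grassmannians by Molnár [5] and Gehér [4]. They were studied under additional hypotheses in [1, 9, 10].

- Pankov [6] classified the $(k,k)$-maps with $K=H$ that are injective on $\mathcal P_k(H)$. For $n=\infty$ he also classified the $(k,m)$-maps that are injective on $\mathcal P_k(H)$ and satisfy $\dim(\operatorname{ran}\phi(P)\cap\operatorname{ran}\phi(P'))\ge m-k$ for all $P,P'\in\mathcal P_k(H)$.
- Pankov and Plevnik [7] removed the injectivity assumption for $k=m=1$.
- Plevnik [8, Theorem 5.1] treated $m\le k$ without injectivity.

To my knowledge, the proof in [8] is the only known proof of the last result. It uses the two projections theorem, a block normal form for $\phi$, two inductions on maps sending traceless Hermitian unitaries to unitaries, a gluing argument over $2k$-dimensional subspaces, and a Wigner-type theorem from projective geometry.

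### The theorem

**Theorem 1.** *Let $m\le k$, and assume that*
$$m\le n-k\qquad\text{or}\qquad \dim K-m\le n-k. \tag{H}$$
*Then the $(k,m)$-maps are exactly the following:*

- **(a)** *$\phi(A)=\frac{\operatorname{tr}A}{k}\,Q_0$, where $Q_0\in\mathcal P_m(K)$;*
- **(b)** *$\phi(A)=UAU^*$, where $m=k$;*
- **(c)** *$\phi(A)=U\left(\frac{\operatorname{tr}A}{k}I-A\right)U^*$, where $k\ge2$ and $n=k+m$.*

*Here $U:H\to K$ is a linear or conjugate-linear isometry.*

Condition (H) holds whenever $n\ge2k$. It also holds in every dimension when $K=H$ and $m=k$, which is the result announced in the abstract and introduction of [8].

Theorem 5.1 of [8] is printed without (H), but **it is false in that generality**. Suppose $n-k<m\le k$, so that $k\ge2$. Put $K=H\oplus\mathbb C^{m+k-n}$ and
$$\phi(A)=\Big(\tfrac{\operatorname{tr}A}{k}I-A\Big)\oplus \tfrac{\operatorname{tr}A}{k}I. \tag{1}$$
For $P\in\mathcal P_k(H)$, the operator $\phi(P)=(I-P)\oplus I$ is a projection of rank $m$. It depends on $P$, so (a) fails. The image of a rank one projection has the negative eigenvalue $\frac1k-1$, so (b) fails. Since $n\ne k+m$, (c) fails. The smallest example has $n=3$ and $k=m=2$.

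The slip in [8] is in the first step of the proof, where $k$ is replaced by $n-k$. The hypothesis $m\le k$ survives this replacement only if $m\le n-k$. By (1), Theorem 1 covers **every triple $(n,k,m)$ for which the printed statement, with $K$ arbitrary, is true**.

### What is new

The main contribution is the proof, which consists of four short lemmas. It uses only the finite-dimensional spectral theorem and elementary calculus. It needs no induction and no earlier preserver theorem, not even Wigner's.

The first three lemmas also prove the following new result, in which $m$ may exceed $k$. A *Jordan homomorphism* is a real-linear map $J:\mathcal F(H)\to\mathcal F(K)$ with $J(A^2)=J(A)^2$ for all $A$.

**Theorem 2.** *Let $2\le k\le n-2$ and $m\le n-2$, and let $\phi$ be a $(k,m)$-map. Then there are a Jordan homomorphism $J$ and a finite rank projection $Q_0$, with $Q_0J(A)=0$ for all $A$, such that either*
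$$\phi(P)=J(P)+Q_0\quad\text{for all }P\in\mathcal P_k(H),$$
*or $n<\infty$ and*
$$\phi(P)=J(I-P)+Q_0\quad\text{for all }P\in\mathcal P_k(H).$$

For $n=\infty$ and $k\ge2$, this solves the classification problem of [6] without either of the extra assumptions made there. For $k\le n-2$, it supplies the maps missing from [8, Theorem 5.1].

Several ingredients are classical. Formula (3) below computes the familiar Hessian of $P\mapsto\operatorname{tr}(BP)$ on a Grassmannian. Passing to Jordan homomorphisms is a known route to Wigner-type theorems [2, 5]. The last step of Lemma 4 resembles Freed's proof of Wigner's theorem [3]. The new step is to bound the rank of that Hessian in terms of $m$ and to deduce the structure of $\phi$ from this bound.

## 2. Conventions

Inner products are linear in the first variable, and $xy^*$ is the operator $z\mapsto\langle z,y\rangle x$. For a closed subspace $X\subseteq H$, we identify $\mathcal F(X)$ with the set of operators in $\mathcal F(H)$ whose range lies in $X$. A linear map is automatically continuous on $\mathcal F(X)$ when $\dim X<\infty$.

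We use two standard facts.

**Spanning** (cf. [5, Lemma 2.1.5]). *If $1\le j<\dim X$, then $\mathcal P_j(X)$ spans $\mathcal F(X)$.*

Indeed, extend a unit vector $e_0\in X$ to an orthonormal system $e_0,\dots,e_j$ in $X$, and put $R_i=\sum_{s\ne i}e_se_s^*$. Then $e_0e_0^*=\frac1j\sum_{i=0}^jR_i-R_0$, and the spectral theorem finishes the argument. In particular, a $(k,m)$-map is determined by its values on $\mathcal P_k(H)$.

**Complementation.** If $n<\infty$ and $\phi$ is a $(k,m)$-map, put
$$\phi^c(A)=\phi\Big(\tfrac{\operatorname{tr}A}{n-k}I-A\Big).$$
Then $\phi^c(I-P)=\phi(P)$ for $P\in\mathcal P_k(H)$, so $\phi^c$ is an $(n-k,m)$-map.

## 3. Proof of Theorem 2

Throughout this section $\phi$ is a $(k,m)$-map.

**Lemma 1.** *Let $P\in\mathcal P_k(H)$, and let $T$ be an operator with $T=(I-P)TP$. Put $Q=\phi(P)$ and $D=\phi(T+T^*)$. Then $D=QD+DQ$. In particular, $D$ maps $\ker Q$ into $\operatorname{ran}Q$ and $\operatorname{ran}Q$ into $\ker Q$. Moreover,*
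$$\|D\xi\|^2=\langle\phi(TT^*-T^*T)\xi,\xi\rangle\qquad(\xi\in\ker Q). \tag{2}$$

*Proof.* Put $S=T-T^*$. For real $t$, the operators
$$e^{tS}Pe^{-tS}=P+t(T+T^*)+t^2(TT^*-T^*T)+O(t^3)$$
are rank $k$ projections with ranges in the finite-dimensional space $\operatorname{ran}P+\operatorname{ran}T$. Their images under $\phi$ are therefore projections of the form $Q+tD+t^2G+O(t^3)$, where $G=\phi(TT^*-T^*T)$. Comparing this expansion with its square gives
$$D=QD+DQ,\qquad G=QG+GQ+D^2.$$
The second identity yields (2). ∎

Call $\phi$ **local at** $P\in\mathcal P_k(H)$ if $\phi(A)$ vanishes on $\ker\phi(P)$ for every $A\in\mathcal F(\operatorname{ran}P)$. Equivalently, $\phi(A)\phi(P)=\phi(A)$ for all such $A$. Call $\phi$ **local** if it is local at every $P\in\mathcal P_k(H)$. The same terms apply to $\phi^c$, with $n-k$ in place of $k$.

**Lemma 2.** *If $m\le n-2$, then $\phi$ is local, or $n<\infty$ and $\phi^c$ is local.*

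*Proof.* **Step 1: the dimension count.** Fix $P\in\mathcal P_k(H)$ and $\xi\in\ker\phi(P)$, and let $X=\operatorname{ran}P$. If $n<\infty$, let $Y=X^\perp$. If $n=\infty$, let $Y$ be any subspace of $X^\perp$ of dimension $m+1$. Put $l=\dim Y$. Define $B\in\mathcal F(X\oplus Y)$ by
$$\operatorname{tr}(BA)=\langle\phi(A)\xi,\xi\rangle\qquad(A\in\mathcal F(X\oplus Y)).$$
Note that $\operatorname{tr}(BP)=0$.

Let $T:X\to Y$ be linear, extended by zero on $X^\perp$. By Lemma 1, the vector $\phi(T+T^*)\xi$ lies in $\operatorname{ran}\phi(P)$, so it is orthogonal to $\xi$. Thus $\operatorname{tr}\big(B(T+T^*)\big)=0$ for all such $T$, which means that $B$ leaves $X$ and $Y$ invariant.

Choose orthonormal eigenbases $(x_i)$ of $X$ and $(y_j)$ of $Y$ for $B$, with eigenvalues $\lambda_1\le\dots\le\lambda_k$ and $\mu_1\le\dots\le\mu_l$. For $T=\sum t_{ij}\,y_jx_i^*$, formula (2) reads
$$\|\phi(T+T^*)\xi\|^2=\sum_{i,j}(\mu_j-\lambda_i)\,|t_{ij}|^2. \tag{3}$$
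Hence
$$\lambda_1\le\dots\le\lambda_k\le\mu_1\le\dots\le\mu_l.$$
Also by (3), the real-linear map $T\mapsto\phi(T+T^*)\xi$ is injective on the complex span of those $y_jx_i^*$ with $\lambda_i<\mu_j$. Its values lie in $\operatorname{ran}\phi(P)$, which has real dimension $2m$. Therefore
$$\#\{(i,j):\lambda_i<\mu_j\}\le m. \tag{4}$$

If $\lambda_1<\mu_1$, then all $l$ pairs $(1,j)$ are counted in (4). This is impossible when $n=\infty$, since then $l=m+1$. If $n<\infty$ and in addition $\lambda_k<\mu_l$, then all pairs $(i,l)$ are counted too. This gives $k+l-1=n-1>m$ pairs, which is again impossible. So one of the following cases occurs.

- *$\lambda_1=\mu_1$.* Then $B$ is scalar on $X'=X\oplus\mathbb Cy_1$. Every $R\in\mathcal P_k(X')$ therefore satisfies
$$\|\phi(R)\xi\|^2=\operatorname{tr}(BR)=\operatorname{tr}(BP)=0.$$
These $R$ span $\mathcal F(X')$, so $\phi(A)\xi=0$ for all $A\in\mathcal F(X)$.

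- *$n<\infty$ and $\lambda_k=\mu_l$.* Then $B$ is scalar on $Y'=Y\oplus\mathbb Cx_k$. Every $R\in\mathcal P_{n-k}(Y')$ therefore satisfies
$$\|\phi^c(R)\xi\|^2=\operatorname{tr}\big(B(I-R)\big)=\operatorname{tr}(BP)=0.$$
These $R$ span $\mathcal F(Y')$, so $\phi^c(A)\xi=0$ for all $A\in\mathcal F(X^\perp)$.

This proves the lemma for $n=\infty$.

**Step 2: one alternative holds throughout.** Let $n<\infty$. For fixed $P$, each of the two conclusions above defines a subspace of vectors $\xi\in\ker\phi(P)$. A vector space is not the union of two proper subspaces. Hence, for every $P$, either $\phi$ is local at $P$ or $\phi^c$ is local at $I-P$.

Suppose that $\phi$ is not local at some $P_0$ and that $\phi^c$ is not local at some $I-P_1$, where $P_0,P_1\in\mathcal P_k(H)$. Join these projections by a path $P_t=e^{tS}P_0e^{-tS}$ with $S^*=-S$. For suitable $A,A'\in\mathcal F(H)$, the real-analytic functions
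$$t\mapsto\phi(P_tAP_t)\,\big(I-\phi(P_t)\big),\qquad t\mapsto\phi^c\big((I-P_t)A'(I-P_t)\big)\,\big(I-\phi(P_t)\big)$$
are nonzero at $t=0$ and $t=1$, respectively. Their zeros are thus isolated, so both are nonzero at some $t$. Then both alternatives fail at $P_t$, a contradiction. ∎

**Lemma 3.** *If $k\ge2$ and $\phi$ is local, then $\phi(A)=J(A)+\frac{\operatorname{tr}A}{k}Q_0$, where $J$ is a Jordan homomorphism, $Q_0$ is a finite rank projection, and $Q_0J(A)=0$ for all $A$.*

*Proof.* In this proof $x,y,z$ denote unit vectors, and $a_x=\phi(xx^*)$. Since $n>k\ge2$, any two unit vectors are orthogonal to a common third one. So a function of $x$ that takes equal values at orthogonal vectors is constant.

For $R\in\mathcal P_{k-1}(x^\perp)$, locality at $xx^*+R$ gives $a_x\phi(R)=a_x-a_x^2$. These $R$ span $\mathcal F(x^\perp)$, so
$$a_x\phi(A)=(\operatorname{tr}A)\,C_x\quad(A\in\mathcal F(x^\perp)),\qquad\text{where }\ C_x=\frac{a_x-a_x^2}{k-1}.$$
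In particular, $a_xa_y=C_x$ for $x\perp y$. Taking adjoints gives $C_y=C_x$. Thus $C_x=C$ is constant, and
$$a_x-a_x^2=(k-1)C,\qquad a_xa_y=C\quad(x\perp y). \tag{5}$$

By the first identity, $C$ commutes with every $a_x$. For orthonormal $x,y,z$, the second gives
$$Ca_x=a_xC=a_xa_za_y=Ca_y.$$
So $Ca_x$ is independent of $x$.

Let $E$ be the projection onto $\operatorname{ran}C$. Since $C$ is self-adjoint of finite rank, $E$ is a polynomial in $C$ without constant term. Hence $E$ commutes with every $a_x$, and $Ea_x$ is independent of $x$. It follows that $E\phi(A)=\frac{\operatorname{tr}A}{k}Q_0$, where $Q_0=E\phi(P)$ for any $P\in\mathcal P_k(H)$. As a product of commuting finite rank projections, $Q_0$ is a finite rank projection.

Put $J(A)=(I-E)\phi(A)$. Then $J(A)\in\mathcal F(K)$ and $Q_0J(A)=0$. Since $(I-E)C=0$, (5) shows that each $J(xx^*)$ is a projection and that $J(xx^*)J(yy^*)=0$ for $x\perp y$. The spectral theorem now gives $J(A^2)=J(A)^2$. ∎

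*Proof of Theorem 2.* By Lemma 2, $\phi$ or $\phi^c$ is local. Since $k\ge2$ and $n-k\ge2$, Lemma 3 applies to that map. ∎

## 4. Proof of Theorem 1

The rank one case is due to Pankov and Plevnik [7]. It also follows directly from Lemma 1.

**Lemma 4.** *Every $(1,1)$-map has the form $A\mapsto(\operatorname{tr}A)\,uu^*$ with $u$ a unit vector, or $A\mapsto UAU^*$ with $U$ a linear or conjugate-linear isometry.*

*Proof.* Fix a unit vector $e$ and write $\phi(ee^*)=uu^*$. For $z\perp e$ put $D_z=\phi(ze^*+ez^*)$ and $Vz=D_zu$. The map $V$ is real-linear. Lemma 1, with $P=ee^*$ and $T=ze^*$, gives $Vz\perp u$ and
$$D_z=(Vz)u^*+u(Vz)^*,\qquad |\langle\xi,Vz\rangle|^2=\langle\phi(zz^*)\xi,\xi\rangle\quad(\xi\perp u). \tag{6}$$

Let $y\perp e$ be a unit vector. Write $\phi(yy^*)=ww^*$, where $w=\alpha u+v$ is a unit vector and $v\perp u$. For $z\in\mathbb Cy$, (6) says that $|\langle\xi,Vz\rangle|=\|z\|\,|\langle\xi,v\rangle|$ for all $\xi\perp u$. Hence $Vz\in\mathbb Cv$ and $\|Vz\|=\|z\|\,\|v\|$. There are two cases.

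- If $v=0$, then $V$ vanishes on $\mathbb Cy$ and $\phi(yy^*)=uu^*$.

- If $v\ne0$, then $V$ maps the real plane $\mathbb Cy$ bijectively onto $\mathbb Cv$. Choose $z\in\mathbb Cy$ with $Vz=\bar\alpha v$. Lemma 1, now with $P=yy^*$ and $T=ez^*$, gives $D_zw\perp w$. By (6), $\langle D_zw,w\rangle=2|\alpha|^2\|v\|^2$, so $\alpha=0$ and $\|v\|=1$. Thus $V:\mathbb Cy\to\mathbb Cv$ is a real-linear isometry. Consequently $V(iy)=\pm iVy$ and $\phi(yy^*)=(Vy)(Vy)^*$.

The number $\varepsilon(y)=\operatorname{Im}\langle V(iy),Vy\rangle$ is $0$ in the first case and $\pm1$ in the second. It is continuous on the connected unit sphere of every nonzero finite-dimensional subspace of $e^\perp$. Hence it is constant.

The operators $ee^*$, $ze^*+ez^*$ and $zz^*$, for $z\perp e$, span $\mathcal F(H)$. If $\varepsilon=0$, then $\phi(A)=(\operatorname{tr}A)uu^*$ on all of them. If $\varepsilon=\pm1$, then $V:e^\perp\to u^\perp$ is a linear or conjugate-linear isometry. Extend it to an isometry $U:H\to K$ of the same kind by setting $Ue=u$. Then $\phi(A)=UAU^*$ on all the spanning operators. ∎

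*Proof of Theorem 1.* The maps (a)–(c) are clearly $(k,m)$-maps. Conversely, let $\phi$ be a $(k,m)$-map. It suffices to identify $\phi$ on $\mathcal P_k(H)$.

**Case 1: $m\le\min(k,n-k)$.** If $m=0$, then $\phi=0$. Let $m\ge1$. If $k=1$, Lemma 4 gives (a) or (b). If $k\ge2$ and $n-k=1$, Lemma 4 applied to $\phi^c$ gives (a) or (c).

Otherwise $2\le k\le n-2$ and $m\le n-2$, so Theorem 2 applies. For a unit vector $x$, the projection $J(xx^*)$ has rank $r=\operatorname{tr}J(xx^*)$. By continuity on finite-dimensional spheres, this integer does not depend on $x$. Taking traces in Theorem 2 gives
$$m=k'r+\operatorname{rank}Q_0,$$
where $k'=k$ in the first alternative and $k'=n-k$ in the second.

If $r=0$, then $J=0$ and (a) holds. If $r\ge1$, then $m\le k'$ forces $r=1$, $Q_0=0$ and $m=k'$. So $J$ is a $(1,1)$-map. Since $A\mapsto(\operatorname{tr}A)uu^*$ is not a Jordan homomorphism, Lemma 4 gives $J(A)=UAU^*$. This is (b) in the first alternative and (c) in the second.

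**Case 2: $m>n-k$.** Put $l=n-k$ and $m'=\dim K-m$. By (H), we have $m'\le l<k=n-l$. As in [6], we take complements on both sides. The map
$$\psi(A)=\tfrac{\operatorname{tr}A}{l}I_K-\phi^c(A)$$
satisfies $\psi(I-P)=I_K-\phi(P)$ for $P\in\mathcal P_k(H)$. It is an $(l,m')$-map to which Case 1 applies.

Form (c) is impossible for $\psi$, because $l+m'<n$. If $\psi$ has form (a), so does $\phi$. If $\psi$ has form (b), then $m'=l$ and $\dim K=m+l\le n$. The isometry $U$ is then onto, so $m=k$ and
$$\phi(P)=I_K-U(I-P)U^*=UPU^*.\qquad∎$$

## 5. What happens without (H)

Let $n-k<m\le k$.

**The case $k\le n-2$.** Here Theorem 2 gives the complete answer. Its first alternative yields (a) or (b), by the trace count above. Its second alternative yields (a) if $J=0$, and otherwise the additional maps
$$\phi(P)=J(I-P)+Q_0,\qquad J\ne0.$$
For these maps, $J(P)$ is a projection of rank at least $k$ orthogonal to $\phi(P)$, so $\dim K\ge m+k$. Conversely, (1) gives an additional map whenever $\dim K\ge m+k$. In this range, therefore, the list (a)–(c) is complete if and only if $\dim K<m+k$.

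**The case $k=n-1$.** When (H) fails, further maps occur, and we do not classify them. For example, let $\Theta$ be an antiunitary operator on $\mathbb C^4$ with $\Theta^2=-I$. Then $\Theta x\perp x$ for every $x$, so $\psi(A)=A+\Theta A\Theta^*$ is a $(1,2)$-map. It is not constant on rank one projections, but it takes equal values at the orthogonal projections $xx^*$ and $(\Theta x)(\Theta x)^*$.

Hence neither $\psi$ nor the $(3,2)$-map $\psi^c$ has a form given in Theorem 2, and the restriction $2\le k\le n-2$ in that theorem cannot be dropped. The map $\psi^c$ also shows that (H) cannot be omitted from Theorem 1 even when $K=H$.

## References

1. P. Aniello and D. Chruściński, *Symmetry witnesses*, J. Phys. A 50 (2017), 285302.
2. J. Barvínek and J. Hamhalter, *Linear algebraic proof of Wigner theorem and its consequences*, Math. Slovaca 67 (2017).
3. D. S. Freed, *On Wigner's theorem*, Geom. Topol. Monogr. 18 (2012), 83–89.
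4. G. P. Gehér, *Wigner's theorem on Grassmann spaces*, J. Funct. Anal. 273 (2017), 2994–3001.
5. L. Molnár, *Selected Preserver Problems on Algebraic Structures of Linear Operators and on Function Spaces*, Lecture Notes in Math. 1895, Springer, 2007.
6. M. Pankov, *Wigner's type theorem in terms of linear operators which send projections of a fixed rank to projections of other fixed rank*, arXiv:1804.08156.
7. M. Pankov and L. Plevnik, *A non-injective version of Wigner's theorem*, arXiv:1808.02783.
8. L. Plevnik, *Linear preservers of rank $k$ projections*, arXiv:2512.10645 (December 2025).
9. G. Sarbicki, D. Chruściński and M. Mozrzymas, *Generalising Wigner's theorem*, arXiv:1602.04968.
10. E. Størmer, *Positive maps which map the set of rank $k$ projections onto itself*, arXiv:1604.05717.
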